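\documentclass[a4paper]{amsart}

\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{thm1}{Theorem~\ref{th:lgp}}
\newtheorem*{thm2}{Theorem~\ref{th:groups}}
\newtheorem*{thm3}{Theorem~\ref{th:lci}}

\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Loc}{\operatorname{\mathsf{Loc}}}
\newcommand{\Thick}{\operatorname{\mathsf{Thick}}}
\renewcommand{\mod}{\operatorname{\mathsf{mod}}}
\newcommand{\stmod}{\operatorname{\mathsf{stmod}}}
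\newcommand{\KInj}[1]{\mathsf K(\operatorname{\mathsf{Inj}}#1)}
\newcommand{\Db}[1]{\mathsf D^{\mathrm b}(\mod #1)}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\kos}[2]{{#1}/\!\!/{#2}}
\newcommand{\lotimes}{\otimes^{\mathrm L}}
\newcommand{\lto}{\longrightarrow}
\newcommand{\gam}{\varGamma}
\newcommand{\bbF}{\mathbb F}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\mcC}{\mathcal C}
\newcommand{\mcD}{\mathcal D}
\newcommand{\mcV}{\mathcal V}
\newcommand{\mcW}{\mathcal W}
\newcommand{\sfD}{\mathsf D}
\newcommand{\sfS}{\mathsf S}
\newcommand{\sfT}{\mathsf T}
\newcommand{\sfU}{\mathsf U}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\eps}{\varepsilon}

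\title{A local-global principle over complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be the quotient of a regular ring $Q$ by a regular sequence and let $A$ be a finite projective $Q$-algebra. The thick and the localising subcategories attached to $A\otimes_QR$ are shown to be determined by fibres over graded fields. This leads to a classification of the tensor closed subcategories for the group algebra $RG$, where $G$ is any finite group and $R$ any locally complete intersection ring. All modules are allowed, not only lattices. An example shows that stratification can fail for a unipotent group scheme over $R$ that does not lift to $Q$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the bounded derived category of an algebra whose ring of coefficients is a complete intersection. We prove a local-global principle that replaces the coefficients by fields, and we use it to stratify the representations of a finite group over such a ring.

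Our starting point is the local-global principle of Benson, Iyengar, and Krause \cite{BIK15}, which reduces membership in a thick subcategory to a question at each prime of a ring of operators. Two intended applications are named there: locally complete intersections, and integral group rings. Each is understood on its own. Complete intersections were treated by Stevenson \cite{St}. Group algebras over fields were treated in \cite{BCR,BIK11b}, and over regular rings by Lau \cite{Lau}, Barthel \cite{Ba}, and Benson, Iyengar, Krause, and Pevtsova \cite{BIKP}. Over a singular ring $R$, the results of \cite{BBIKP,Lau} concern lattices, and the thick subcategory generated by these does not contain the simple modules at a singular point. For arbitrary $RG$-modules the classification was known, as far as we are aware, only when the problem reduces to a commutative one, as it does for abelian groups \cite{BS}.

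Here are the results. Let $Q$ be a commutative noetherian regular ring, $f_1,\dots,f_c$ a regular sequence in $Q$, and set
\[
R=Q/(f_1,\dots,f_c),\qquad P=Q[t_1,\dots,t_c],\qquad W=\sum_i f_it_i,
\]
where each $t_i$ has degree two. We write $\Spec$ for the set of homogeneous primes of a graded ring and $k(\fp)$ for the graded residue field at $\fp$. Put
\[
\Sing W=\{\fp\in\Spec P\mid W\in\fp^2P_\fp\}.
\]

Let $A$ be a $Q$-algebra that is finitely generated and projective as a $Q$-module, and set $A_R=A\otimes_QR$. The homotopy category of injectives $\KInj{A_R}$ is compactly generated, and its compact objects form $\Db{A_R}$. For $\fq\in\Spec Q$ and $k=k(\fq)$, let $\mcD_k$ be the dg category of bounded complexes over the finite dimensional algebra $A_k=A\otimes_Qk$; see Section~\ref{se:operators}. We say that $A$ has \emph{enough lattices at $\fq$} if $\Db{A_k}$ is generated, as a thick subcategory, by the reductions of those $A_\fq$-modules that are finite free over $Q_\fq$. Group algebras have this property.

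\begin{thm1}[Local-global principle]
For each $\fp\in\Spec P$, lying over $\fq\in\Spec Q$, there is a localising subcategory $\sfT(\fp)$ of $\sfD(\mcD_{k(\fq)}\otimes_{k(\fq)}k(\fp))$ and an exact functor $F_\fp\colon\KInj{A_R}\to\sfT(\fp)$ with the following properties.
\begin{enumerate}
\item The assignment $\sfS\mapsto(\Loc(F_\fp\sfS))_\fp$ is a bijection from the localising subcategories of $\KInj{A_R}$ to the families of localising subcategories of the $\sfT(\fp)$.
\item For $X,Y$ in $\Db{A_R}$, one has $X\in\Thick(Y)$ if and only if $F_\fp X\in\Thick(F_\fp Y)$ for all $\fp$.
\item If $A$ has enough lattices at $\fq$, then $\sfT(\fp)$ is the whole ambient category when $\fp\in\Sing W$, and is zero otherwise.
\end{enumerate}
\end{thm1}

No finite generation of cohomology is assumed, and $A$ need not carry a coproduct. For $c=0$ one recovers a fibrewise criterion of the type proved in \cite{BIKP}.

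Now let $G$ be a finite group. A subcategory is \emph{tensor closed} if it is closed under $M\otimes_\bbZ-$ for each $\bbZ G$-lattice $M$. The ring $S=H^*(G,\bbZ)\otimes_\bbZ P$ acts on $\KInj{RG}$. Let $\Sigma$ be the preimage of $\Sing W$ in $\Spec S$.

\begin{thm2}
Support over $S$ gives bijections
\begin{enumerate}
\item between the tensor closed localising subcategories of $\KInj{RG}$ and the subsets of $\Sigma$;
\item between the tensor closed thick subcategories of $\Db{RG}$ and the specialisation closed subsets of $\Sigma$.
\end{enumerate}
\end{thm2}

For example, let $G$ be a $p$-group and $n\ge2$. Then the thick subcategories of $\Db{(\bbZ/p^n)G}$, with no tensor condition, correspond to the specialisation closed subsets of $\Spec H^*(G,\bbF_p)[t]$.

A locally complete intersection ring need not be a quotient of a regular ring, and then there is no global ring of operators. The classification survives. Write $c(\fq)$ for the embedding dimension of $R_\fq$ minus its Krull dimension.

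\begin{thm3}
Let $R$ be any locally complete intersection ring. The tensor closed localising subcategories of $\KInj{RG}$ are in bijection with the subsets of
\[
\coprod_{\fq\in\Spec R}\Spec H^*(G,k(\fq))[t_1,\dots,t_{c(\fq)}].
\]
\end{thm3}

One might expect the same for all finite flat group schemes over $R$, since their lattices are stratified \cite{BBIKP}. This is false. Theorem~\ref{th:example} exhibits a unipotent group scheme of order $p^2$ over $k[\eps]/(\eps^p)$ whose stable module category is not stratified by any central action of a noetherian ring.

Several ingredients are due to others. Section~\ref{se:fibres} develops the fibrewise arguments of \cite{AS,BIKP} for dg categories over graded rings. The model for cohomology operators in Section~\ref{se:operators} goes back to Gulliksen \cite{Gu} and Avramov and Buchweitz \cite{AB}; see also \cite{BW}. The passage to an exterior algebra is modelled on \cite{BIK11b,CI}. The stratification of $\KInj{kG}$ over a field \cite{BIK11b} is used here and is not reproved. Our methods do not reach the larger problem of stratifying arbitrary finite dimensional Hopf algebras \cite{NVY}.

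\section{Fibres of a dg category}
\label{se:fibres}

This section describes the localising subcategories of a dg category over a regular graded ring in terms of its fibres. It also records some facts about central actions.

\subsection*{Fibres}
Here $P$ may be any commutative noetherian ring graded in even degrees, viewed as a dg ring with zero differential. We assume that it is \emph{regular}: for each $\fp\in\Spec P$, the maximal homogeneous ideal of the graded localisation $P_\fp$ is generated by a homogeneous regular sequence. The two rings $Q$ and $Q[t_1,\dots,t_c]$ of the introduction are examples.

Let $K(\fp)$ be the Koszul dg algebra over $P_\fp$ on such a sequence. It is K-flat over $P$, and $K(\fp)\to k(\fp)$ is a quasi-isomorphism. We need two facts about $\sfD(P)$:
\begin{equation}
\label{eq:neeman}
P\in\Loc(\{K(\fp)\mid\fp\in\Spec P\}),\qquad K(\fp)\otimes_PK(\fp')\simeq0\quad\text{for }\fp\ne\fp'.
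\end{equation}
They follow from the stratification of $\sfD(P)$; see \cite{Ne92a} and \cite[Theorem~8.1]{BIK11a}.

Let $\mcC$ be a small $P$-linear dg category and $\sfD(\mcC)$ its derived category. The \emph{fibre} at $\fp$ is $\mcC(\fp)=\mcC\otimes_PK(\fp)$. Extension and restriction of scalars are adjoint functors
\[
F_\fp\colon\sfD(\mcC)\lto\sfD(\mcC(\fp))\qquad\text{and}\qquad U_\fp\colon\sfD(\mcC(\fp))\lto\sfD(\mcC).
\]
Both preserve coproducts, and $F_\fp$ preserves compact objects.

\begin{lemma}
\label{le:fibres}
Let $X\in\sfD(\mcC)$ and $Y\in\sfD(\mcC(\fp))$.
\begin{enumerate}
\item $\Loc(X)=\Loc(\{U_{\fp'}F_{\fp'}X\mid\fp'\in\Spec P\})$.
\item $F_{\fp'}U_\fp Y=0$ for $\fp'\ne\fp$.
\item $\Loc(F_\fp U_\fp Y)=\Loc(Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The functor $X\lotimes_P-$ is exact and preserves coproducts, and $U_{\fp'}F_{\fp'}X=X\otimes_PK(\fp')$. So (1) follows from \eqref{eq:neeman}, as does (2).

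For (3), write $K=K(\fp)$ and $E=K\otimes_PK$. There is an exact and coproduct preserving functor
\[
Y\lotimes_K-\colon\sfD(E)\lto\sfD(\mcC(\fp)).
\]
Here the tensor product is formed over the first factor of $E$, and $K$ acts on the result through the second. This functor sends $E$ to $F_\fp U_\fp Y$ and the diagonal module $K$ to $Y$. It therefore suffices to see that $K$ generates $\sfD(E)$.

The map $E\to K\otimes_Pk(\fp)$ is a quasi-isomorphism to an exterior algebra $\Lambda$ over $k(\fp)$ with zero differential. Under the resulting equivalence $K$ corresponds to $k(\fp)$. The powers of the augmentation ideal give a finite filtration of $\Lambda$ whose factors are sums of shifts of $k(\fp)$. Hence $E\in\Thick(K)$.
\end{proof}

\begin{theorem}
\label{th:fibres}
The assignment $\sfS\mapsto(\Loc(F_\fp\sfS))_{\fp}$ is a bijection from the localising subcategories of $\sfD(\mcC)$ to the families $(\sfS_\fp)_{\fp\in\Spec P}$ with $\sfS_\fp$ localising in $\sfD(\mcC(\fp))$. Its inverse takes such a family to
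\[
\{X\in\sfD(\mcC)\mid F_\fp X\in\sfS_\fp\text{ for all }\fp\}.
\]
For compact $X$ and $Y$, one has $X\in\Thick(Y)$ if and only if $F_\fp X\in\Thick(F_\fp Y)$ for all $\fp$.
\end{theorem}

\begin{proof}
Send a family $(\sfS_\fp)$ to $\Loc(\bigcup_\fp U_\fp\sfS_\fp)$. Part (1) of Lemma~\ref{le:fibres} shows that this is left inverse to the given assignment, and parts (2) and (3) show that it is right inverse. If $F_\fp X\in\sfS_\fp$ for all $\fp$, then $X$ lies in $\Loc(\bigcup_\fp U_\fp\sfS_\fp)$ by part (1). This gives the stated form of the inverse. The last assertion holds because a compact object in $\Loc(Y)$, with $Y$ compact, belongs to $\Thick(Y)$; see \cite[Lemma~2.2]{Ne92b}.
\end{proof}

\subsection*{Central actions}
Let $S$ be a graded commutative noetherian ring acting on a compactly generated triangulated category $\sfT$. We use the functors $\gam_\mcV$, $L_\mcV$, $\gam_\fr$ and the support $\supp_S$ of \cite{BIK08}. Recall that $\gam_\fr=\gam_\mcV L_\mcW$ whenever $\mcV$ and $\mcW$ are specialisation closed and $\mcV\setminus\mcW=\{\fr\}$. The $\mcV$-torsion objects are generated by the Koszul objects $\kos C\fr$ with $C$ compact and $\fr\in\mcV$. Moreover $\Loc(\kos X\fa)=\Loc(\gam_{\mcV(\fa)}X)$ for every object $X$ and homogeneous ideal $\fa$; see \cite[\S2]{BIK11a}.

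\begin{lemma}
\label{le:actions}
\mbox{}
\begin{enumerate}
\item An exact $S$-linear functor $F\colon\sfT\to\sfU$ that preserves coproducts commutes with each $\gam_\fr$.
\item Two actions of $S$ on $\sfT$ that agree on a set of compact generators define the same functors $\gam_\fr$.
\item Suppose the action factors through a homomorphism $S\to S'$ of noetherian rings that is injective on spectra. Then $\gam_\fr=\gam_\fs$ if $\fr$ is the image of $\fs\in\Spec S'$, and $\gam_\fr=0$ if $\fr$ is not in the image.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The functor $F$ takes Koszul objects to Koszul objects, so it preserves $\mcV$-torsion objects. One has $\gam_\mcV X=0$ if and only if $\kos X\fr=0$ for all $\fr\in\mcV$, and $F$ preserves this condition too. Thus $F$ commutes with $\gam_\mcV$ and $L_\mcV$.

(2) For homogeneous $s\in S$, the difference of the two actions of $s$ is a central natural transformation that vanishes on the generators. It is then nilpotent on each compact object. So the two actions have the same compact $\mcV$-torsion objects, and these determine $\gam_\mcV$.

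(3) An $S'$-module is $\mcV$-torsion over $S$ if and only if it is torsion for the preimage of $\mcV$ in $\Spec S'$. Apply this to $\mcV$ and $\mcW$ with $\mcV\setminus\mcW=\{\fr\}$.
\end{proof}

\section{Cohomology operators}
\label{se:operators}

In this section the derived category of $A_R$ is given an enhancement that is linear over $P=Q[t_1,\dots,t_c]$, and its fibres over $Q$ are computed.

\subsection*{A linear enhancement}
Let $Q$ be regular and $A$ a finite projective $Q$-algebra. For the moment $f=f_1,\dots,f_c$ may be any sequence in $Q$. Let $K$ be the Koszul dg algebra on $f$, with generators $e_i$ of degree $-1$ and $\partial e_i=f_i$.

We define a $P$-linear dg category $\mcC=\mcC(Q,f,A)$. Its objects are the dg modules $X$ over $A\otimes_QK$ that are bounded above, have bounded cohomology, and are finitely generated projective over $A$ in each degree. Put $D_X=\partial_X+\sum_it_ie_i$, so that $D_X^2=W$. The morphism complexes are
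\begin{equation}
\label{eq:hom}
\mcC(X,Y)^n=\prod_{\alpha\in\bbN^c}\Hom_A(X,Y)^{n-2|\alpha|}\,t^\alpha,\qquad d\phi=D_Y\phi-(-1)^{|\phi|}\phi D_X.
\end{equation}
Composition is that of formal power series in the $t_i$. Formula \eqref{eq:hom} makes sense for any dg module $Y$.

\begin{lemma}
\label{le:enhancement}
The functors $\mcC(X,-)$ and $\mcC(-,Y)$ preserve quasi-isomorphisms. The dg category $\mcC$ is an enhancement of the category of dg $A\otimes_QK$-modules with finitely generated cohomology. In particular, when $f$ is a regular sequence,
\[
H^0\mcC\simeq\Db{A_R}\qquad\text{and}\qquad\sfD(\mcC)\simeq\KInj{A_R}.
\]
\end{lemma}

\begin{proof}
The $t$-adic filtration of $\mcC(X,Y)$ is complete, and its factors are finite sums of shifts of $\Hom_A(X,Y)$. Objects of $\mcC$ are K-projective over $A$, so the first assertion follows.

Every dg module with finitely generated cohomology has a semifree resolution that is an object of $\mcC$. It remains to check that for semifree $X$ in $\mcC$ the inclusion
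\[
\Hom_{A\otimes K}(X,Y)\lto\mcC(X,Y)
\]
of constant terms is a quasi-isomorphism. We may replace $Y$ by a bounded truncation. Then $\Hom_A(X,Y)$ is bounded below and the products in \eqref{eq:hom} are finite. The operators $[e_i,-]$ make $\Hom_A(X,Y)$ a graded module over the exterior algebra on the $e_i$, and this module is coinduced from $Q$ because $X$ is free as a graded module. Hence the differential $\sum t_i[e_i,-]$ has cohomology only in $t$-degree zero, where it is $\Hom_{A\otimes K}(X,Y)$. This proves the claim.

When $f$ is regular, $A\otimes_QK\to A_R$ is a quasi-isomorphism. The description of $\sfD(\mcC)$ is then \cite[Appendix~A]{Kr}.
\end{proof}

\subsection*{Base change to a field}
Fix $\fq\in\Spec Q$ and put $k=k(\fq)$. Write $\mcC_k=\mcC(k,f,A_k)$, and let $\mcD_k$ be the same construction for the empty sequence. Thus $\mcD_k$ is an enhancement of $\Db{A_k}$. We set
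\[
\sfT_k=\sfD(\mcD_k\otimes_kk[t_1,\dots,t_c]).
\]

\begin{lemma}
\label{le:base-change}
The dg functor $\mcC\otimes_QK(\fq)\to\mcC_k$ that takes $X$ to $X_k=X\otimes_Qk$ induces quasi-isomorphisms on morphism complexes.
\end{lemma}

\begin{proof}
Since $Q$ is regular, $Y$ has a bounded quotient $Y'=\tau_{\ge-m}Y$, quasi-isomorphic to it, whose terms are finitely generated projective over $Q$. It is again a dg $K$-module, and $Y_k\to Y'_k$ is a quasi-isomorphism. So we may replace $Y$ by $Y'$.

Now $\mcC(X,Y')$ is finitely generated projective over $Q$ in each degree, and $\mcC(X,Y')\otimes_Qk=\mcC_k(X_k,Y'_k)$. The cone of $K(\fq)\to k$ is bounded and acyclic, so it stays acyclic when tensored with a complex of flat modules.
\end{proof}

\begin{lemma}
\label{le:morita}
If some $f_i$ is not in $\fq$, then $\sfD(\mcC_k)=0$. Otherwise there is a $k[t]$-linear equivalence $\sfT_k\simeq\sfD(\mcC_k)$.
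\end{lemma}

\begin{proof}
In the first case $K\otimes_Qk$ is acyclic. In the second it is an exterior algebra with zero differential, and letting the $e_i$ act as zero defines a dg functor $\mcD_k\otimes_kk[t]\to\mcC_k$. On morphisms this is the inclusion of polynomials into power series with coefficients in $\Hom_{A_k}(X,Y)$. That is a quasi-isomorphism, since the latter complex has cohomology bounded below. Each object of $\mcC_k$ is built from its finitely many cohomology modules, on which the $e_i$ act as zero. So the image generates.
\end{proof}

From now on $f$ is a regular sequence. When $\fq$ contains $f$, the two lemmas identify $\sfD(\mcC(\fq))$ with the localising subcategory of $\sfT_k$ generated by the objects $X_k$. To describe it, choose a regular system of parameters $x_1,\dots,x_d$ of $Q_\fq$, write $f_i=\sum_ja_{ij}x_j$, and put
\[
\ell_j=\sum_i\bar a_{ij}t_i\in k[t]\qquad\text{for }1\le j\le d.
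\]

\begin{lemma}
\label{le:sing}
A prime $\fp\in\Spec P$ over $\fq$ lies in $\Sing W$ if and only if $\fq$ contains $f$ and $\fp k[t]$ contains $\ell_1,\dots,\ell_d$.
\end{lemma}

\begin{proof}
If $W\in\fp^2P_\fp$, then $f_i=\partial W/\partial t_i$ is in $\fp$. So assume that $\fq$ contains $f$. Then $W=\sum_jx_j\sum_ia_{ij}t_i$. The $x_j$ are linearly independent in $\fp P_\fp/\fp^2P_\fp$, so $W\in\fp^2P_\fp$ precisely when every coefficient $\sum_ia_{ij}t_i$ is in $\fp P_\fp$.
\end{proof}

\begin{proposition}
\label{pr:image}
Suppose that $\fq$ contains $f$ and that $A$ has enough lattices at $\fq$. Then $\sfD(\mcC(\fq))$ is the subcategory of $\sfT_k$ generated by the Koszul objects $\kos Z{(\ell_1,\dots,\ell_d)}$ with $Z\in\mcD_k$. In other words, it consists of the $\mcV(\ell_1,\dots,\ell_d)$-torsion objects.
\end{proposition}

\begin{proof}
Every finitely generated module over $(A_R)_\fq$ is the localisation of one over $A_R$. So we may assume that $Q$ is local with maximal ideal $\fq$.

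Let $N$ be the Koszul complex on $x_1,\dots,x_d$, with exterior generators $\xi_j$. For $X\in\mcC$, let $K$ act on $X\otimes_QN$ through $X$. This object has cohomology of finite length, and its reduction is a direct sum of shifts of $X_k$. Hence $\sfD(\mcC(\fq))$ is generated by the reductions of objects with finite length cohomology.

Next make $N$ a dg $K$-module by letting $e_i$ act as $\sum_ja_{ij}\xi_j$. Then $N\to k$ is a quasi-isomorphism of dg $K$-modules. Let $M$ be an $A$-module that is finite free over $Q$, with $A$-projective resolution $\widetilde M$. The object $\widetilde M\otimes_QN$ of $\mcC$ is quasi-isomorphic to $M_k$. By hypothesis, these objects generate all those with finite length cohomology.

The reduction of $\widetilde M\otimes_QN$ is $\widetilde M_k\otimes_k\Lambda(\xi_1,\dots,\xi_d)$, and its operator $D$ is $\partial+\sum_j\ell_j\xi_j$. By \eqref{eq:hom} it represents, up to shift, the tensor product of $\widetilde M_k$ with the Koszul complex on the $\ell_j$. Since the $\widetilde M_k$ generate $\sfT_k$, the assertion follows.
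\end{proof}

\section{The local-global principle}

We keep the notation of the previous section, with $f$ a regular sequence, and identify $\KInj{A_R}$ with $\sfD(\mcC)$. For $\fp\in\Spec P$ put $\sfT(\fp)=\sfD(\mcC(\fp))$, and let $F_\fp$ be as in Section~\ref{se:fibres}.

\begin{theorem}[Local-global principle]
\label{th:lgp}
Let $\fp\in\Spec P$ lie over $\fq\in\Spec Q$. Then $\sfT(\fp)$ identifies with a localising subcategory of $\sfD(\mcD_{k(\fq)}\otimes_{k(\fq)}k(\fp))$, and the following hold.
\begin{enumerate}
\item The assignment $\sfS\mapsto(\Loc(F_\fp\sfS))_\fp$ is a bijection from the localising subcategories of $\KInj{A_R}$ to the families of localising subcategories of the $\sfT(\fp)$.
\item For $X,Y$ in $\Db{A_R}$, one has $X\in\Thick(Y)$ if and only if $F_\fp X\in\Thick(F_\fp Y)$ for all $\fp$.
\item If $A$ has enough lattices at $\fq$, then $\sfT(\fp)$ is the whole ambient category when $\fp\in\Sing W$, and is zero otherwise.
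\end{enumerate}
\end{theorem}

\begin{proof}
Parts (1) and (2) are Theorem~\ref{th:fibres}, applied over $P$.

Put $k=k(\fq)$. The fibre $\mcC(\fp)$ is quasi-equivalent to $\mcC(\fq)\lotimes_{k[t]}k(\fp)$. It is zero unless $\fq$ contains $f$, and in that case Lemmas~\ref{le:base-change} and~\ref{le:morita} embed its derived category in that of
\[
(\mcD_k\otimes_kk[t])\lotimes_{k[t]}k(\fp)\simeq\mcD_k\otimes_kk(\fp).
\]
Under the hypothesis of (3), Proposition~\ref{pr:image} shows that the image is generated by the objects $Z\otimes_kV$, where $Z\in\mcD_k$ and $V$ is the Koszul complex on the images of the $\ell_j$ in $k(\fp)$. If these images all vanish, then $V$ is a non-zero sum of shifts of $k(\fp)$. Otherwise $V$ is acyclic. Now apply Lemma~\ref{le:sing}.
\end{proof}

\section{Group algebras}

In this section $G$ is a finite group and $A=QG$, so that $A_R=RG$. We compute the localising subcategories of the fibres and assemble them.

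\subsection*{The tensor action}
Let $L$ be a resolution of a $\bbZ G$-lattice $M$ by finitely generated projective $\bbZ G$-modules. For $X\in\mcC$, the complex $L\otimes_\bbZ X$ with the diagonal action of $G$ is again in $\mcC$. This construction is a dg functor in each variable, is $P$-linear in $X$, and commutes with base change. We denote the induced functor on derived categories by $M\otimes-$. For $M=\bbZ$ it is isomorphic to the identity. So $H^*(G,\bbZ)$ acts centrally on $\sfD(\mcC)$, and hence so does
\[
S=H^*(G,\bbZ)\otimes_\bbZ P.
\]

In the same way, $kG$-modules act on $\sfT_k$ for any field $k$, and so does the ring
\[
S_k=H^*(G,k)[t_1,\dots,t_c].
\]
For $k=k(\fq)$ the functor $F_\fq\colon\sfD(\mcC)\to\sfT_k$ is $S$-linear and commutes with each $M\otimes-$.

\begin{lemma}
\label{le:lattices}
For every field $k$, the category $\Db{kG}$ is generated by the reduction of a permutation lattice. The map $S\otimes_Qk\to S_k$, for $k=k(\fq)$, induces a homeomorphism on spectra.
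\end{lemma}

\begin{proof}
If $k$ has characteristic $p>0$, let $H$ be a Sylow $p$-subgroup; otherwise let $H=1$. Each $kG$-module is a summand of the module induced from its restriction to $H$. The latter has a finite filtration with factors $k[G/H]$.

In characteristic zero both rings in the second assertion equal $k[t]$. In characteristic $p$, the map $H^*(G,\bbZ)/p\to H^*(G,\bbF_p)$ is injective, and each homogeneous element of the target has a $p$-power in the image; see \cite{BH} and \cite[\S7]{Lau}. Both properties persist on tensoring with $k[t]$ over $\bbF_p$.
\end{proof}

Thus $QG$ has enough lattices at every prime. Also, a localising subcategory of $\sfT_k$ is tensor closed if and only if it is closed under tensoring with all finite dimensional $kG$-modules.

\subsection*{The fibres}

\begin{proposition}
\label{pr:fibre}
For any field $k$, support over $S_k$ gives a bijection between the tensor closed localising subcategories of $\sfT_k$ and the subsets of $\Spec S_k$.
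\end{proposition}

\begin{proof}
Suppose first that $k$ has characteristic zero. Then $k$ is a summand of $kG$, so $X$ and $kG\otimes X$ generate the same tensor closed subcategory. The second object depends only on the underlying dg $k[t]$-module of $X$. The assertion thus reduces to the one for $\sfD(k[t])$, which is \cite[Theorem~8.1]{BIK11a}.

Let $k$ have characteristic $p>0$. We realise $\sfT_k$ as a fibre of a group algebra over $k$. Put
\[
Q_0=k[z_1,\dots,z_c],\qquad \mcC_0=\mcC(Q_0,(z_1^p,\dots,z_c^p),Q_0G),\qquad E=(\bbZ/p)^c.
\]
Then $\sfD(\mcC_0)=\KInj{k(G\times E)}$. The only non-zero fibre over $Q_0$ is at $(z_1,\dots,z_c)$. There the forms $\ell_j$ vanish, so this fibre is all of $\sfT_k$, by Proposition~\ref{pr:image}.

The functor $F\colon\sfD(\mcC_0)\to\sfT_k$ is $S_k$-linear and commutes with tensoring by $kG$-modules. By Theorem~\ref{th:fibres} it detects zero objects and induces a bijection on tensor closed localising subcategories. It therefore preserves support, by Lemma~\ref{le:actions}(1). So it suffices to prove the assertion for $\sfD(\mcC_0)$.

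The simple modules of $G\times E$ are inflated from $G$. Hence the tensor closed localising subcategories of $\sfD(\mcC_0)$ are the tensor ideal ones of $\KInj{k(G\times E)}$. By \cite[\S\S9--10]{BIK11b}, these correspond to the subsets of $\Spec H^*(G\times E,k)$, through support for the canonical action of cohomology. It remains to compare the two notions of support.

For $c=1$ and $G=1$, formula \eqref{eq:hom} shows that $\Ext^*_{k[z]/(z^p)}(k,k)$ is free over $k[t]$. So in general $t_i$ acts on the trivial module as a non-zero class $\theta_i$ in the degree two cohomology of the $i$th factor of $E$. The homomorphism
\[
S_k\lto H^*(G\times E,k),\qquad t_i\longmapsto\theta_i,
\]
is bijective on spectra. It defines a second action of $S_k$ on $\sfD(\mcC_0)$, and this agrees with the first on the simple modules, as they are inflated from $G$. Parts (2) and (3) of Lemma~\ref{le:actions} complete the proof.
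\end{proof}

\subsection*{Stratification}

\begin{lemma}
\label{le:finite}
For $X,Y\in\Db{RG}$, the $S$-module $\Ext^*_{RG}(X,Y)$ is finitely generated.
\end{lemma}

\begin{proof}
Put $Y_i=\kos Y{(t_1,\dots,t_i)}$ and $E_i=\Hom^*(X,Y_i)$. By \eqref{eq:hom}, up to a shift,
\[
E_c=\Ext^*_{QG}(X,Y)=H^*(G,\RHom_Q(X,Y)).
\]
The complex $\RHom_Q(X,Y)$ has finitely generated cohomology, since $Q$ is regular. So $E_c$ is finitely generated over $H^*(G,Q)$, by Evens' theorem \cite{Ev}.

The ring $H^*(G,\bbZ)$ is a finitely generated $\bbZ$-algebra, so $\Tor_1^\bbZ(H^*(G,\bbZ),Q)$ is a finitely generated module over $H^*(G,\bbZ)\otimes_\bbZ Q$. By the universal coefficient sequence, so is $H^*(G,Q)$. Thus $E_c$ is finitely generated over $S$.

Each $E_i$ is bounded below, and $E_{i-1}/t_iE_{i-1}$ embeds in a shift of $E_i$. Descending induction and the graded Nakayama lemma show that $E_0$ is finitely generated.
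\end{proof}

Recall that $\Sigma$ is the preimage of $\Sing W$ in $\Spec S$.

\begin{theorem}
\label{th:groups}
Support over $S$ gives bijections
\begin{enumerate}
\item between the tensor closed localising subcategories of $\KInj{RG}$ and the subsets of $\Sigma$;
\item between the tensor closed thick subcategories of $\Db{RG}$ and the specialisation closed subsets of $\Sigma$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Apply Theorem~\ref{th:fibres} to $\mcC$ over the ring $Q$. Since each $F_\fq$ commutes with the functors $M\otimes-$, the bijection and its inverse both preserve the property of being tensor closed. So a tensor closed localising subcategory of $\KInj{RG}$ amounts to a family of such subcategories of the $\sfD(\mcC(\fq))$, with $\fq$ running over the primes containing $f$.

Fix such a $\fq$ and put $k=k(\fq)$. By Propositions~\ref{pr:image} and~\ref{pr:fibre}, the tensor closed localising subcategories of $\sfD(\mcC(\fq))$ correspond to the subsets of $\mcV(\ell_1,\dots,\ell_d)\subseteq\Spec S_k$. By Lemmas~\ref{le:sing} and~\ref{le:lattices}, this set maps bijectively to the part of $\Sigma$ over $\fq$. We obtain a bijection with the subsets of $\Sigma$.

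To see that it is given by support, note that the $F_\fq$ jointly detect zero objects. Parts (1) and (3) of Lemma~\ref{le:actions} then show that $\supp_SX$ is the union of the images of the sets $\supp_{S_{k(\fq)}}F_\fq X$.

(2) By Lemma~\ref{le:finite} and \cite[Theorem~5.5]{BIK08}, the support of a compact object is closed. Each $\fr\in\Sigma$ lies in the support of some compact object $X$, because the compact objects generate. Then $\kos X\fr$ has support $\mcV(\fr)$. Hence every specialisation closed subset $\mcV\subseteq\Sigma$ is the support of the tensor closed thick subcategory $\{X\mid\supp_SX\subseteq\mcV\}$.

Conversely, let $\sfS$ be thick and tensor closed. Then $\Loc(\sfS)$ is tensor closed, has the same support as $\sfS$, and its compact objects are those of $\sfS$. By (1), $\sfS$ is determined by its support.
\end{proof}

\begin{corollary}
\label{co:p-groups}
If $G$ is a $p$-group and all residue fields of $R$ have characteristic $p$, then Theorem~\ref{th:groups} classifies all localising and all thick subcategories.
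\end{corollary}

\begin{proof}
For each fibre, $\Db{kG}$ is generated by the trivial module. So every localising subcategory of $\sfT_k$ is tensor closed. By Theorem~\ref{th:fibres} the same holds for $\KInj{RG}$, and passing to compact objects gives the claim for $\Db{RG}$.
\end{proof}

\begin{example}
Take $Q=\bbZ$ and $f=p^n$, so that $W=p^nt$. For $n\ge2$, the set $\Sing W$ consists of the primes containing $p$, and $\Sigma$ is homeomorphic to $\Spec H^*(G,\bbF_p)[t]$. The lattice of tensor closed thick subcategories of $\Db{(\bbZ/p^n)G}$ is therefore independent of $n\ge2$. It is isomorphic to the lattice of thick tensor ideals of $\Db{\bbF_p(G\times\bbZ/p)}$. For $n=1$ one gets $\Sing W=\{(p,t)\}$ and $\Sigma=\Spec H^*(G,\bbF_p)$.
\end{example}

\section{Locally complete intersections}

We now drop the assumption that $R$ has a global presentation. A commutative noetherian ring $R$ is \emph{locally complete intersection} if, for each prime $\fq$, the completion $\widehat R_\fq$ is the quotient of a regular local ring $(Q,\fm)$ by a regular sequence. The sequence can be chosen in $\fm^2$, and then its length is $c(\fq)$.

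\begin{theorem}
\label{th:lci}
Let $R$ be a locally complete intersection ring and $G$ a finite group. The tensor closed localising subcategories of $\KInj{RG}$ are in bijection with the subsets of
\[
\coprod_{\fq\in\Spec R}\Spec H^*(G,k(\fq))[t_1,\dots,t_{c(\fq)}].
\]
\end{theorem}

\begin{proof}
Put $\sfT=\KInj{RG}$. This is the derived category of the $R$-linear dg category of projective resolutions of objects of $\Db{RG}$. So $\sfD(R)$ acts on $\sfT$, and $\gam_\fq X=X\lotimes_R\gam_\fq R$. The objects $\gam_\fq R$ are orthogonal idempotents that generate $\sfD(R)$; see \cite{Ne92a}. Hence a tensor closed localising subcategory of $\sfT$ amounts to a family of such subcategories of the $\gam_\fq\sfT$.

The category $\gam_\fq\sfT$ is compactly generated by the objects $(\kos X\fq)_\fq$ with $X\in\Db{RG}$. The morphism complexes between these are the localisations at $\fq$ of the complexes $\RHom_{RG}(\kos X\fq,\kos Y\fq)$. Their cohomology has finite length in each degree, so they are unchanged by the flat base change to $\widehat R_\fq$.

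The objects $\kos X\fq\otimes_R\widehat R_\fq$ generate the complexes over $\widehat R_\fq G$ with finite length cohomology. Indeed, taking $X=(R/\fq)\otimes_\bbZ M$ gives a direct sum of shifts of $k(\fq)\otimes_\bbZ M$, and Lemma~\ref{le:lattices} applies. So base change gives an equivalence
\[
\gam_\fq\sfT\simeq\gam_\fm\KInj{\widehat R_\fq G},
\]
which commutes with tensoring by lattices.

Write $\widehat R_\fq=Q/(f)$ with $f$ a regular sequence in $\fm^2$. By Theorem~\ref{th:groups}, the tensor closed localising subcategories of the right hand side correspond to the subsets of the part of $\Sigma$ over $\fm$. The forms $\ell_j$ vanish there, so this part is all of $\Spec H^*(G,k(\fq))[t_1,\dots,t_{c(\fq)}]$.
\end{proof}

As in Theorem~\ref{th:fibres}, it follows that $X\in\Db{RG}$ lies in the tensor closed thick subcategory generated by $Y$ if and only if the subset attached to $X$ is contained in the one attached to $Y$.

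\section{A group scheme that does not lift}

All algebras considered so far were defined over the regular ring $Q$. This section shows that the hypothesis cannot be omitted. The test is the following consequence of our results.

\begin{proposition}
\label{pr:symmetry}
Let $Q$ be regular local with residue field $k$ of characteristic $p$, and $R$ its quotient by a regular sequence. Let $A$ be a finite projective $Q$-algebra such that $A_k\cong kG$ for a finite $p$-group $G$. For $X,Y\in\Db{A_R}$ one has
\[
\Ext^n_{A_R}(X,Y)=0\text{ for }n\gg0\quad\iff\quad\Ext^n_{A_R}(Y,X)=0\text{ for }n\gg0.
\]
\end{proposition}

\begin{proof}
The cohomology of $\mcC(X,Y)$ is finitely generated over $Q$ in each degree. By Nakayama's lemma it is bounded if and only if that of $\mcC(X,Y)\lotimes_Qk$ is. By Lemmas~\ref{le:base-change} and~\ref{le:morita}, the latter is $\Hom^*_{\sfT_k}(X_k,Y_k)$, a finitely generated $S_k$-module. So it is bounded precisely when it is supported at the ideal of elements of positive degree.

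As $G$ is a $p$-group, Proposition~\ref{pr:fibre} says that $\sfT_k$ is stratified by $S_k$, with no tensor condition. The same then holds for its compact objects. By \cite[Theorem~7.6]{BIK15}, the support of $\Hom^*_{\sfT_k}(X_k,Y_k)$ is the intersection of the supports of $X_k$ and $Y_k$. This is symmetric in $X$ and $Y$.
\end{proof}

Let $k$ be a field of characteristic $p>0$, and put
\[
R=k[\eps]/(\eps^p),\qquad \Lambda=R\langle x,y\rangle/(yx-xy-\eps x,\ x^p,\ y^p).
\]
In the Ore extension defined by the first relation, $x^p$ is central. So is $y^p$, since $(\eps x\,\partial_x)^p=\eps^px\,\partial_x=0$. Hence $\Lambda$ is free over $R$ with basis $x^iy^j$ for $0\le i,j<p$. It is a cocommutative Hopf algebra over $R$ with $x$ and $y$ primitive, so it is the group algebra of a finite flat group scheme of order $p^2$. In particular it is self-injective. Its fibre $k[x,y]/(x^p,y^p)$ is isomorphic, as an algebra, to the group algebra of $(\bbZ/p)^2$.

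\begin{theorem}
\label{th:example}
There are finite dimensional $\Lambda$-modules $M$ and $N$ with
\[
\Hom^*_{\stmod\Lambda}(M,N)=0\qquad\text{and}\qquad\Ext^n_\Lambda(N,M)\ne0\quad\text{for all }n\ge0.
\]
Consequently $\stmod\Lambda$ is not stratified by any central action of a graded commutative noetherian ring. Moreover, the $R$-algebra $\Lambda$ does not lift to a finite projective algebra over $k[\![\eps]\!]$.
\end{theorem}

\begin{proof}
Let $B=R[y]/(y^p)$. Since $yx^i=x^i(y+i\eps)$, the algebra $\Lambda$ is free on the $x^i$ as a left and as a right $B$-module. For $a\in k$, let $R_a$ be the $B$-module $R$ on which $y$ acts as $a\eps$. Let $M$ be the $\Lambda$-module $R$ on which $x$ and $y$ act as zero, and put $N=\Lambda\otimes_BR_0$.

The module $R_0=B/(y)$ has a complete resolution with terms $B$ and differentials alternately $y$ and $y^{p-1}$. These act as zero on $R_0$. Hence
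\[
\Ext^n_\Lambda(N,M)=\Ext^n_B(R_0,R_0)=R\qquad\text{for all }n\ge0.
\]

As a $B$-module, $N$ is the direct sum of the submodules $x^i\otimes R\cong R_i$. Let $\phi\colon N\to R_{-1}$ be the projection to the summand with $i=p-1$. It induces a $\Lambda$-linear map
\[
N\lto\Hom_B(\Lambda,R_{-1}),\qquad v\longmapsto(\lambda\mapsto\phi(\lambda v)).
\]
This map is injective, because $\phi(x^{p-1-i}v)$ is the $i$th coordinate of $v$. Both sides have dimension $p^2$, so it is an isomorphism. Therefore
\[
\Hom^*_{\stmod\Lambda}(M,N)\cong\Hom^*_{\stmod B}(R_0,R_{-1}).
\]
The right hand side is the cohomology of the complex with terms $R$ and differentials alternately $-\eps$ and $(-\eps)^{p-1}$. That complex is exact.

In a stratified category, $\Hom^*(X,Y)$ vanishes if and only if $X$ and $Y$ have disjoint supports \cite[Theorem~7.4]{BIK15}. This condition is symmetric, so $\stmod\Lambda$ is not stratified. A lift to $k[\![\eps]\!]$ would contradict Proposition~\ref{pr:symmetry}.
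\end{proof}

\end{document}
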